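\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\per}{\mathsf{perf}}
\newcommand{\sg}{\mathsf{sg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\dx}{dx}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title[A short proof of descent for dominant local rings]{A short proof of the descent theorem for dominant local rings}
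\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dominant local ring, descent, singularity category, Verdier quotient, flat module}
\subjclass[2020]{18G80 (primary); 13C11, 13D09 (secondary)}

\begin{document}

\begin{abstract}
Answering a question of Takahashi, Liu proved that dominance descends along flat local homomorphisms of commutative noetherian local rings. We give a short proof of this theorem, whose only tools are flat base change for $\Ext$ and the description of morphisms in a Verdier quotient as fractions. A variant of the argument shows that both dominance and uniform dominance descend along local homomorphisms of finite flat dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$. Following Takahashi \cite{Takahashi:2023}, one calls $R$ \emph{dominant} when $k$ can be built from any nonzero object of the singularity category by shifts, cones, and direct summands; see \ref{dominant}. Hypersurfaces and Burch rings are among the first examples. The interest of the condition comes from \cite{Takahashi:2023}, where dominance of suitable localizations leads to a classification of the thick subcategories of the singularity category.

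If the number of cones can be bounded independently of the object, then $R$ is \emph{uniformly dominant}; this notion is studied by Takahashi \cite{Takahashi:2026} and by Kobayashi and Takahashi \cite{KT}. Mifune and Tanigawa \cite{MT} established it for Cohen--Macaulay local rings of finite CM type, and Kobayashi and Mifune \cite{KM} for Golod rings.

This article concerns the following problem, posed in \cite[Question 7.5]{Takahashi:2023}.

\begin{Question}
Does dominance pass from the target of a flat local homomorphism to its source?
\end{Question}

Liu \cite[Theorem 1.1]{Liu} showed that it does. Our purpose is to give a simpler proof of that result.

\begin{theorem}[Liu]\label{T1}
(See \ref{descent}) A commutative noetherian local ring $R$ is dominant whenever it admits a flat local homomorphism $R\to S$ to a dominant commutative noetherian local ring $S$.
\end{theorem}

The proof in \cite{Liu}, which is the only one known to us, takes place in the homotopy category of acyclic complexes of injective modules. It uses Krause's recollement and his description of the compact objects of that category \cite{Krause}, the theorem of Raynaud--Gruson and Jensen that $\pd_RS$ is finite \cite{RG,Jensen}, a comparison of the stabilization functors of $R$ and $S$, and Neeman's theorem on compact objects \cite{Neeman92}. None of these is needed here.

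We keep the first steps of Liu's argument: extend a module of infinite projective dimension to $S$, apply dominance there, restrict scalars, and note that $k$ is a direct summand of the residue field of $S$. When these steps are carried out in the ordinary derived category $\D(R)$, what remains is the implication
\[
k\in\thick_{\D(R)}(S\otimes_RG)\implies k\in\thick_{\D(R)}(G)
\]
for a finitely generated $R$-module $G$. We prove it by passing to the Verdier quotient $\D(R)/\thick_{\D(R)}(G)$. There, flatness forces every morphism from $k$ to a shift of $S\otimes_RG$ to vanish. Hence every morphism from $k$ to itself vanishes, and so $k$ is zero in the quotient.

The implication above is an analogue, for flat modules, of the principle that a compact object built from arbitrary coproducts of copies of a compact object is already built from finite ones. That principle, and its proof by factoring morphisms, can be found in the work of Neeman \cite[Section 2]{Neeman92}, Bondal and Van den Bergh \cite[Proposition 2.2.4]{BV}, and Rouquier \cite[Section 3]{Rouquier}. Combining a factorization property with the calculus of fractions is also a familiar device; compare \cite[Proposition 1.13]{Orlov}. A related descent theorem of Letz \cite{Letz} is discussed in Remark \ref{Letz}.

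The proof of Theorem \ref{T1} is in Section \ref{sec:descent}. Section \ref{sec:uniform} is a supplement, not needed for that proof, which treats uniform dominance and homomorphisms of finite flat dimension; see Theorem \ref{uniform}.

\section{Notation and preliminaries}

All rings are commutative and noetherian, and all subcategories are full and closed under isomorphisms. Modules need not be finitely generated.

\begin{chunk}\label{Verdier}
\textbf{Thick subcategory and Verdier quotient.}
Let $\T$ be a triangulated category with shift $\Sigma$. A triangulated subcategory is \emph{thick} when it contains the direct summands of its objects, and $\thick_\T(G)$ is the thick subcategory generated by an object $G$. For a thick subcategory $\CC$, the Verdier quotient $\T/\CC$ is a triangulated category with the same objects as $\T$, and the canonical functor $\T\to\T/\CC$ is exact. We use two basic facts from its construction; see \cite[Section 2.1]{Neeman01}.
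\begin{enumerate}
\item Each morphism $X\to Y$ in $\T/\CC$ is a fraction $fs^{-1}$, where $s\colon X'\to X$ and $f\colon X'\to Y$ are morphisms in $\T$ and the cone of $s$ lies in $\CC$.
\item An object is zero in $\T/\CC$ if and only if it lies in $\CC$.
\end{enumerate}
\end{chunk}

\begin{chunk}
\textbf{Derived category and singularity category.}
We write $\D(R)$ for the derived category of all $R$-modules. The complexes with finitely generated total homology form a thick subcategory $\D^f_b(R)$. It contains the category $\per(R)=\thick_{\D(R)}(R)$ of perfect complexes, and the \emph{singularity category} is $\D_{\sg}(R)=\D^f_b(R)/\per(R)$.
\end{chunk}

\begin{chunk}\label{dominant}
\textbf{Dominant local ring.}
A local ring $(R,\m,k)$ is \emph{dominant} if $k$ lies in $\thick_{\D_{\sg}(R)}(X)$ whenever $X\neq0$ in $\D_{\sg}(R)$. Truncating a free resolution shows that such an $X$ is isomorphic in $\D_{\sg}(R)$ to a shift of a finitely generated module of infinite projective dimension. Also, thick subcategories of $\D_{\sg}(R)$ correspond to the thick subcategories of $\D^f_b(R)$ that contain $R$. This gives the usual reformulation: $R$ is dominant if and only if
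\[
k\in\thick_{\D(R)}(R\oplus M)
\]
for all finitely generated $R$-modules $M$ with $\pd_RM=\infty$.
\end{chunk}

\section{Descent of dominance}\label{sec:descent}

This section proves Theorem \ref{T1}. We begin with flat base change for $\Ext$, read as a statement about factorizations.

\begin{lemma}\label{factor}
Let $G$ be an $R$-module, $F$ a flat $R$-module, $X\in\D^f_b(R)$, and $i\in\Z$. Every morphism $X\to\Sigma^i(F\otimes_RG)$ in $\D(R)$ factors through $\Sigma^iG^{r}$ for some integer $r\geq0$.
\end{lemma}

\begin{proof}
Let $P$ be a resolution of $X$ by finitely generated projective modules. The natural map $F\otimes_R\Hom_R(P,G)\to\Hom_R(P,F\otimes_RG)$ is bijective in each degree. As $F$ is flat, taking homology gives an isomorphism
\[
F\otimes_R\Hom_{\D(R)}(X,\Sigma^iG)\xrightarrow{\ \cong\ }\Hom_{\D(R)}(X,\Sigma^i(F\otimes_RG)).
\]
It sends $\sum_{j=1}^ra_j\otimes f_j$ to the composite of $(f_j)\colon X\to\Sigma^iG^r$ with the shift of the map $G^r\to F\otimes_RG$ given by $(g_j)\mapsto\sum_ja_j\otimes g_j$.
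\end{proof}

\begin{proposition}\label{key}
Let $G$ be a finitely generated $R$-module, $F$ a flat $R$-module, and $X\in\D^f_b(R)$. If $X\in\thick_{\D(R)}(F\otimes_RG)$, then $X\in\thick_{\D(R)}(G)$.
\end{proposition}

\begin{proof}
Set $\CC=\thick_{\D(R)}(G)$ and $\QQ=\D(R)/\CC$. By \ref{Verdier}(1), a morphism $X\to\Sigma^i(F\otimes_RG)$ in $\QQ$ is a fraction
\[
X\xleftarrow{\ s\ }X'\xrightarrow{\ f\ }\Sigma^i(F\otimes_RG)
\]
in which the cone of $s$ lies in $\CC$. Since $\CC\subseteq\D^f_b(R)$, we have $X'\in\D^f_b(R)$. By Lemma \ref{factor}, $f$ factors through some $\Sigma^iG^r$, which is zero in $\QQ$. Thus the fraction is zero. This shows that $F\otimes_RG$ belongs to
\[
\{Y\in\D(R)\mid\Hom_\QQ(X,\Sigma^iY)=0\text{ for all }i\in\Z\}.
\]
This subcategory is thick, so by hypothesis it contains $X$. Hence the identity of $X$ is zero in $\QQ$, and $X\in\CC$ by \ref{Verdier}(2).
\end{proof}

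\begin{theorem}\label{descent}
Suppose that $(R,\m,k)\to(S,\n,l)$ is a flat local homomorphism and that $S$ is dominant. Then $R$ is dominant.
\end{theorem}

\begin{proof}
Let $M$ be a finitely generated $R$-module with $\pd_RM=\infty$, and set $G=R\oplus M$. Since the homomorphism is flat and local, $S\otimes_R-$ carries a minimal free resolution of $M$ to a minimal free resolution of $S\otimes_RM$. Thus $\pd_S(S\otimes_RM)=\infty$, and the dominance of $S$ gives $l\in\thick_{\D(S)}(S\otimes_RG)$. Restriction of scalars $\D(S)\to\D(R)$ is an exact functor, so
\[
l\in\thick_{\D(R)}(S\otimes_RG).
\]
As an $R$-module, $l$ is a nonzero $k$-vector space, and so it has $k$ as a direct summand. Therefore $k\in\thick_{\D(R)}(S\otimes_RG)$. Proposition \ref{key} yields $k\in\thick_{\D(R)}(G)$, and $R$ is dominant by \ref{dominant}.
\end{proof}

\begin{remark}\label{Letz}
For a flat local homomorphism $R\to S$ and $X,G\in\D^f_b(R)$, Letz \cite[Corollary 2.11]{Letz} proved that $S\otimes_RX\in\thick_{\D(S)}(S\otimes_RG)$ implies $X\in\thick_{\D(R)}(G)$. For $X=k$, this requires building $S/\m S$, whereas dominance directly provides only $l$. Proposition \ref{key} avoids this difficulty because its hypothesis is stated over $R$, where $k$ splits off from $l$.
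\end{remark}

\section{Descent of uniform dominance}\label{sec:uniform}

Passing to a Verdier quotient loses track of the number of cones. In this section we recover that number from Lemma \ref{factor} by induction, and we weaken the flatness assumption at the same time.

\begin{chunk}\label{index}
\textbf{Dominant index.}
Let $G$ be an object of a triangulated category $\T$. Put $\thick^0_\T(G)=\{0\}$, and let $\thick^1_\T(G)$ consist of the direct summands of finite direct sums of shifts of $G$. For $n\geq2$, let $\thick^n_\T(G)$ consist of the direct summands of objects $Y$ that fit into an exact triangle $Y'\to Y\to Y''\to\Sigma Y'$ with $Y'\in\thick^1_\T(G)$ and $Y''\in\thick^{n-1}_\T(G)$. The union of these subcategories is $\thick_\T(G)$. In any exact triangle as above, $Y'\in\thick^a_\T(G)$ and $Y''\in\thick^b_\T(G)$ imply $Y\in\thick^{a+b}_\T(G)$; see \cite[Section 2.2]{BV}.

The \emph{dominant index} $\dx(R)$ of a local ring $(R,\m,k)$ is the infimum of the integers $n\geq-1$ such that $k\in\thick^{n+1}_{\D_{\sg}(R)}(X)$ for all nonzero $X\in\D_{\sg}(R)$. Uniform dominance means that $\dx(R)$ is finite; see \cite{Takahashi:2026}.
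\end{chunk}

\begin{chunk}\label{W}
Fix a finitely generated $R$-module $M$. For $n\geq0$, let $\CC_n$ be the preimage of $\thick^n_{\D_{\sg}(R)}(M)$ in $\D^f_b(R)$; thus $\CC_0=\per(R)$. Let $\WW_n$ consist of those $Y\in\D(R)$ for which every morphism $X\to Y$ with $X\in\D^f_b(R)$ factors through an object of $\CC_n$. Both $\CC_n$ and $\WW_n$ are closed under shifts, finite direct sums, and direct summands. By Lemma \ref{factor}, every flat $R$-module $F$ satisfies $F\in\WW_0$ and $F\otimes_RM\in\WW_1$.
\end{chunk}

The next proof is the standard one for compact objects, as in \cite{Neeman92,BV,Rouquier}.

\begin{lemma}\label{extension}
Let $Y'\xrightarrow{u}Y\xrightarrow{v}Y''\to\Sigma Y'$ be an exact triangle in $\D(R)$. If $Y'\in\WW_a$ and $Y''\in\WW_b$, then $Y\in\WW_{a+b}$.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a morphism with $X\in\D^f_b(R)$. Then $vf$ factors through a morphism $X\to C''$ with $C''\in\CC_b$. Complete the latter to an exact triangle $X'\xrightarrow{s}X\to C''\to\Sigma X'$ in $\D^f_b(R)$. Since $vfs=0$, the morphism $fs$ factors through $u$. As $Y'\in\WW_a$, we can therefore write $fs=hg$ with $g\colon X'\to C'$, $h\colon C'\to Y$, and $C'\in\CC_a$.

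Let $E$ be the cone of $\binom{s}{-g}\colon X'\to X\oplus C'$. The octahedral axiom, applied to this morphism followed by the projection onto $X$, gives an exact triangle $C'\to E\to C''\to\Sigma C'$. Hence $E\in\CC_{a+b}$. Since $fs-hg=0$, the morphism $(f,h)\colon X\oplus C'\to Y$ factors through $E$, and then so does $f$.
\end{proof}

\begin{theorem}\label{uniform}
Let $(R,\m,k)\to(S,\n,l)$ be a local homomorphism whose flat dimension $d=\fd_RS$ is finite. If $S$ is dominant, then so is $R$. Moreover,
\[
\dx(R)+1\leq(d+1)(\dx(S)+1).
\]
In particular, uniform dominance descends from $S$ to $R$, and $\dx(R)\leq\dx(S)$ when the homomorphism is flat.
\end{theorem}

\begin{proof}
Let $M$ be a finitely generated $R$-module with $\pd_RM=\infty$, and use the notation of \ref{W}. Let $P$ be a minimal free resolution of $M$, and set $N=S\otimes_RP$. Choose a flat resolution $F$ of $S$ over $R$ of length $d$. Then $S\cong F$ and $N\cong F\otimes_RM$ in $\D(R)$. So $N$ has bounded homology, and hence $N\in\D^f_b(S)$. It is not perfect, because it is a minimal complex of free $S$-modules with infinitely many nonzero terms. It therefore suffices to prove, for each $n\geq 0$, that
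\[
l\in\thick^n_{\D_{\sg}(S)}(N)\implies k\in\CC_{(d+1)n}.
\]

Regard complexes over $S$ as complexes over $R$. Applying Lemma \ref{extension} to the hard truncations of $F$ and $F\otimes_RM$, we get $S\in\WW_0$ and $N\in\WW_{d+1}$. The same lemma shows that $\WW_0$ is thick, so it contains every perfect complex over $S$. By the lemma again, if a morphism in $\D^f_b(S)$ has perfect cone, then its source lies in $\WW_j$ if and only if its target does. By \ref{Verdier}, every isomorphism in $\D_{\sg}(S)$ is a fraction of two such morphisms. Thus membership in $\WW_j$ is invariant under isomorphism in $\D_{\sg}(S)$.

Up to isomorphism, the finite direct sums and exact triangles of $\D_{\sg}(S)$ come from $\D^f_b(S)$. Lemma \ref{extension} and induction on $n$ now show that every object of $\thick^n_{\D_{\sg}(S)}(N)$ lies in $\WW_{(d+1)n}$. If $l$ is such an object, then its $R$-module summand $k$ also lies in $\WW_{(d+1)n}$. The identity of $k$ then factors through an object of $\CC_{(d+1)n}$, and so $k\in\CC_{(d+1)n}$.
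\end{proof}

\begin{remark}
When $S$ is the quotient of $R$ by a regular sequence, descent of dominance is due to Takahashi \cite[Section 5]{Takahashi:2023}, and a bound of the above form is given by Kobayashi and Takahashi \cite[Section 6]{KT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BV}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), no.~1, 1--36.

\bibitem{Jensen}
C.~U. Jensen, \emph{On the vanishing of $\varprojlim^{(i)}$}, J. Algebra \textbf{15} (1970), 151--166.

\bibitem{KM}
T.~Kobayashi and Y.~Mifune, \emph{Uniform dominance of Golod local rings}, preprint (2026), arXiv:2611.28910.

\bibitem{KT}
T.~Kobayashi and R.~Takahashi, \emph{On the ubiquity of uniformly dominant local rings}, preprint (2026), arXiv:2603.10810.

\bibitem{Krause}
H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), no.~5, 1128--1162.

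\bibitem{Letz}
J.~C. Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021), no.~2, 165--182.

\bibitem{Liu}
J.~Liu, \emph{On Takahashi's descent question about dominant local rings}, preprint (2026), arXiv:2608.14283.

\bibitem{MT}
Y.~Mifune and G.~Tanigawa, \emph{Contravariantly finite resolving subcategories over commutative local rings are trivial ones}, preprint (2026), arXiv:2608.25626.

\bibitem{Neeman92}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), no.~5, 547--566.

\bibitem{Neeman01}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol.~148, Princeton University Press, Princeton, NJ, 2001.

\bibitem{Orlov}
D.~O. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

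\bibitem{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), no.~2, 193--256.

\bibitem{Takahashi:2023}
R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), no.~9, 7259--7318.

\bibitem{Takahashi:2026}
R.~Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, Math. Z. \textbf{312} (2026), no.~4, Paper No.~117.

\end{thebibliography}

\end{document}
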